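\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\EE}{\mathrm{EE}}

\title{A Short Proof of the Vertex Expansion of the Giant Under Supercritical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diskin, Kang, Krivelevich, and Markbreit recently showed that, after supercritical percolation on a $d$-regular graph with suitable vertex and edge expansion, large subsets of the giant component typically have vertex expansion $\Omega(1/(d\log d))$. We give a short, self-contained proof, which consists of two elementary lemmas and a union bound. It handles linear and sublinear sets together, and it needs neither vertex expansion of the host graph nor connectivity of the expanding set. The same two lemmas determine the order of the giant component.
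\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

For a graph $G$ and $p\in[0,1]$, the \textit{percolated graph} $G_p$ keeps every edge of $G$ with probability $p$, independently of the other edges. We write $L_1$ for its largest component. Erd\H{o}s and R\'enyi \cite{ER} proved that if $G=K_n$ and $p=\frac{1+\epsilon}{n}$, then \whp\footnote{With probability tending to one as $n$, and with it the degree $d$, tends to infinity.} $L_1$ has $(\gamma+o(1))n$ vertices. Here $\gamma=\gamma(\epsilon)=2\epsilon-O(\epsilon^2)$ is the probability that a branching process with offspring distribution $\mathrm{Po}(1+\epsilon)$ survives. For $p=\frac{1+\epsilon}{d}$, a giant component also appears in the hypercube \cite{AKS} and in all $d$-regular graphs with appropriate expansion \cite{DEKKb,DK}.

Expansion of the giant component is the usual route to its long cycles, large minors, and small diameter. It was studied for the hypercube in \cite{EKK,ADLZ} and for product graphs in \cite{DEKKa}. The main result of Diskin, Kang, Krivelevich, and Markbreit \cite{DKKM} establishes it for general host graphs.

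\begin{thm}[Theorems 2 and 3 of \cite{DKKM}]\label{known}
Fix $\alpha,c_1,c_2,c_3>0$, a sufficiently small $\epsilon>0$, and a constant $C$ that is sufficiently large in terms of these. Let $p=\frac{1+\epsilon}{d}$, and let $G$ be a $d$-regular graph on $n$ vertices with $d\ge\log^\alpha n$, such that
\begin{enumerate}[(P1)]
\item $e_G(U,U^c)\ge c_1|U|$ whenever $|U|\le n/2$;
\item $|N_G(U)|\ge c_3d|U|$ whenever $|U|\le c_2\log n$;
\item $e_G(U,U^c)\ge(1-\epsilon^3)d|U|$ whenever $|U|\le Cd\log n$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(a)]
\item There is a constant $\beta>0$ such that \whp{} all $S\subseteq V(L_1)$ with $\epsilon^2n\le|S|\le\frac{3\epsilon n}{2}$ satisfy
\begin{equation}\label{goal}
|N_{G_p}(S)|\ge\frac{\beta}{d\log d}|S|.
\end{equation}
\item For each constant $C_1>0$ there are constants $C_2,\beta>0$ such that \whp{} \eqref{goal} holds for all $S\subseteq V(L_1)$ for which $G_p[S]$ is connected and $\max\{nd^{-C_1},C_2(d\log d+\log n)\}\le|S|\le\frac{3\epsilon n}{2}$.
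\end{enumerate}
\end{thm}

The proof of (a) in \cite{DKKM} applies the main theorem of \cite{DK} in both rounds of a sprinkling argument. Its key estimate \cite[Lemma 4.1]{DKKM}, which supplies many vertex-disjoint sprinkled paths, is taken from the proof in \cite{DK}. Part (b) needs a third round of exposure, a second enumeration of sets, and further results from \cite{DEKKa,DEKKb}. Our aim is to prove both parts from first principles, by a single argument.

\subsection{Main Results}

From now on, $\epsilon>0$ is a sufficiently small constant, $p=\frac{1+\epsilon}{d}$, and $G=(V,E)$ is a $d$-regular graph on $n$ vertices. As in \cite{DKKM}, we assume that $d=\omega(1)$ and $d=o(n)$. We work with two properties of the host graph.
\begin{enumerate}[({A}1)]
\item $\iso(b)$: all $U\subseteq V$ with $|U|\le n/2$ have $e_G(U,U^c)\ge b|U|$.
\item $\EE(m)$: all $U\subseteq V$ with $|U|\le m$ have $e_G(U,U^c)\ge(1-\epsilon/4)d|U|$.
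\end{enumerate}

We first locate the giant component. For fixed $b$ and $C$, the following recovers Theorem 1 of \cite{DKKM}, with the exponent $1/20$ there improved to $1/5$.

\begin{theorem}\label{giant}
Let $b,C>0$ be constants such that $\delta:=(Cb)^{-1/5}\le\epsilon^2/100$. If $G$ satisfies $\iso(b)$ and $\EE(Cd)$, then \whp{}
\[
(\gamma-5\delta)n\le|V(L_1)|\le(\gamma+o(1))n,
\]
and no other component of $G_p$ has more than $6\delta n$ vertices.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
For all constants $b,\eta>0$ there is $C=C(\epsilon,b,\eta)$ such that for each constant $K>0$ there is $\beta=\beta(\epsilon,b,\eta,K)>0$ with the following property. Let $nd^{-K}\le s\le n$, and let $G$ satisfy $\iso(b)$ and $\EE\left(Cd\log\frac{en}{s}\right)$. Then \whp{} all $S\subseteq V(L_1)$ with $s\le|S|\le(\gamma-\eta)n$ satisfy
\[
|N_{G_p}(S)|\ge\frac{\beta}{d\log d}|S|.
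\]
\end{theorem}

Theorem~\ref{main} contains both parts of Theorem~\ref{known}. Take $b=c_1$ and $\eta=\epsilon/4$, so that $\gamma-\eta\ge 3\epsilon/2$. For (a), take $K=1$ and $s=\epsilon^2n$. For (b), take $K=C_1$, $C_2=1$, and $s=\max\{e,nd^{-C_1}\}$. In both cases $\log(en/s)\le\log n$ for large $n$, so (P3) gives the required edge expansion, and $C$ does not depend on $C_1$. Property (P2), the bound $d\ge\log^\alpha n$, and the connectivity of $G_p[S]$ are not used.

\paragraph{Proof strategy.}
We expose $G_p$ in two rounds, and let $L$ be the union of the large components of the first round. Lemma~\ref{spread} shows that almost every vertex has nearly $\gamma d$ neighbours in $L$, which also shows that $L$ has nearly $\gamma n$ vertices. Lemma~\ref{connect} shows that the second round is very likely to join the two sides of any given partition of $L$, even after a given small set $X$ is deleted. A set $S$ with small neighbourhood $X$ is the set reachable in $G_p-X$ from a few seeds, and we take a union bound over $X$ and the seeds. Since $X$ is fixed before we sprinkle, one path that avoids $X$ suffices. Thus we need no disjoint paths, and no giant component in the first round.

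\paragraph{Sources of the ideas.}
Sprinkling goes back to Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}. Enumerating boundaries in place of sets is the idea of Diskin, Erde, Kang, and Krivelevich \cite{DEKKa}, and it also underlies \cite{DKKM}. The order of exposure in the second case of Claim~\ref{prob} follows \cite[Lemma 5.4]{DKKM}. Many neighbours in large components, and the resulting paths of length three, are used in \cite{DEKKb} and \cite[Section 3]{DKKM}. Our search estimates adapt those of \cite{KS,K,DK}. The random subset in Lemma~\ref{spread} is borrowed from proofs of Chernoff's inequality \cite{IK,LL}. Applying H\"older's inequality to colour classes, as in Lemma~\ref{connect}, is a method of Hoeffding and Janson (see \cite{J}). Our contribution is the form of the two lemmas and the encoding by seeds, which together make the rest of the earlier machinery unnecessary.

\subsection{Structure of the Paper}

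Section~\ref{pre} contains the two lemmas. Theorems~\ref{giant} and \ref{main} are proved in Sections~\ref{Pgiant} and \ref{Pmain}, and Section~\ref{disc} has some closing remarks.

\section{Preliminaries}\label{pre}

For a graph $H$ and a vertex set $U$, let $N_H(U)$ be the set of vertices outside $U$ that have a neighbour in $U$. Let $C_H(U)$ be the set of vertices reachable from $U$ in $H$, including $U$ itself. The graph $H-U$ is obtained by deleting $U$. For disjoint $U,U'$, the number of edges between them is $e_H(U,U')$. Neighbours are taken in $G$ unless we say otherwise. Logarithms are natural, and $d$ is assumed to be large.

The equation $\gamma=1-e^{-(1+\epsilon)\gamma}$ can be rewritten as $\epsilon=\gamma/2+\gamma^2/3+\cdots$. Hence
\begin{equation}\label{gam}
\gamma\ge 7\epsilon/4\qquad\text{and}\qquad\gamma(\epsilon-\delta)\ge\gamma-2\delta\quad\text{for }0\le\delta<\epsilon.
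\end{equation}

\subsection{Standard Probabilistic Tools}

We use Chernoff's bound \cite[Theorem 2.1]{JLR} and the Poisson approximation of branching processes.

\begin{claim}\label{cher}
A binomial random variable with mean $\mu$ is at most $\mu-t$ with probability at most $e^{-t^2/(2\mu)}$, for every $t\ge0$.
\end{claim}

\begin{claim}\label{branch}
Let $m\to\infty$ and $m\rho\to1+\epsilon'$, where $\epsilon'>0$. The survival probability of the branching process with offspring distribution $\mathrm{Bin}(m,\rho)$ tends to $\gamma(\epsilon')$. So does the probability that it has at least $\ell$ individuals, for any $\ell=\ell(m)\to\infty$.
\end{claim}

We also use the standard bound $(eN/t)^t$ on the number of subsets of size at most $t$ of a set with at most $N$ elements, valid for all real $0<t\le N$.

\subsection{Percolation Preliminaries}

The first lemma says that large components are dense in almost every neighbourhood.

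\begin{lemma}\label{spread}
Fix $0\le\delta\le\epsilon/4$, $0<\theta<\gamma(\epsilon-\delta)$, and $K>0$. Let $\rho=\frac{1+\epsilon-\delta+o(1)}{d}$ and $M\ge\sqrt d$, and let $G$ satisfy $\EE(2M)$. Let $L$ be the set of vertices whose component in $G_\rho$ has at least $M$ vertices, and let $Z$ be the set of vertices with fewer than $\theta d$ neighbours in $L$. Then $|L|\ge\theta(n-|Z|)$, and \whp{} $|Z|\le nd^{-K}$.
\end{lemma}

\begin{proof}
Summing the number of neighbours in $L$ over all vertices gives $d|L|\ge\theta d(n-|Z|)$. For the second assertion, write $C(U)=C_{G_\rho}(U)$, $\gamma'=\gamma(\epsilon-\delta)$, and $w=\lceil\log^2d\rceil$. We claim that every fixed set $W$ of $w$ vertices satisfies
\begin{equation}\label{miss}
\PP(W\cap L=\emptyset)\le(1-\gamma'+o(1))^w.
\end{equation}
We find $C(U)$ by breadth first search: initially $U$ is discovered, and each discovered vertex in turn queries its edges to undiscovered vertices.

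While at most $\sqrt d$ vertices are discovered, each vertex has at least $\lceil d-\sqrt d\rceil$ edges to query. Querying exactly this many couples the search from $W$ with $w$ independent $\mathrm{Bin}(\lceil d-\sqrt d\rceil,\rho)$ branching processes, all of which die out if $|C(W)|\le\sqrt d$. By Claim~\ref{branch},
\[
\PP\big(|C(W)|\le\sqrt d\big)\le(1-\gamma'+o(1))^w.
\]

Next, let $U$ be any fixed nonempty set, and let $k\le2M$. If $|C(U)|=k$, then the full search from $U$ queries every edge leaving $C(U)$ and receives fewer than $k$ positive answers. By $\EE(2M)$, fewer than $k$ of the first $\lceil(1-\epsilon/4)dk\rceil$ answers are then positive. The expected number is at least $(1+\epsilon/4)k$, so Claim~\ref{cher} gives $\PP(|C(U)|=k)\le e^{-\epsilon^2k/40}$.

Suppose that $W\cap L=\emptyset$ and $|C(W)|>\sqrt d$. List $W$ in a fixed order. Each vertex of $W$ has a component with fewer than $M$ vertices, so some initial segment $U$ of the list has $\sqrt d<|C(U)|\le 2M$. This has probability at most $w\sum_{k>\sqrt d}e^{-\epsilon^2k/40}=e^{-\Omega(\sqrt d)}$, which is negligible since $w=o(\sqrt d)$. This proves \eqref{miss}.

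Now fix $v\in V$, and let $W$ be a uniformly random set of $w$ neighbours of $v$, independent of $G_\rho$. Given that $v\in Z$, the set $W$ misses $L$ with probability at least $(1-\theta-w/d)^w$. As $\theta<\gamma'$, \eqref{miss} yields
\[
\PP(v\in Z)\le\left(\frac{1-\gamma'+o(1)}{1-\theta-w/d}\right)^w=e^{-\Omega(\log^2d)},
\]
and Markov's inequality completes the proof.
\end{proof}

The second lemma joins two given sets while avoiding a third.

\begin{lemma}\label{connect}
Let $G$ satisfy $\iso(b)$, and let $q=\delta/d$, where $0<\delta\le1$. Let $A,B,X\subseteq V$ be pairwise disjoint, with $|A|,|B|\ge a$. Suppose that every vertex outside a set $Z$ has at least $\epsilon d$ neighbours in $A\cup B\cup X$, and that $|X|+|Z|\le\frac{\epsilon ba}{8d}$. Then
\[
\PP(G_q-X\text{ has no path from $A$ to $B$})\le\exp\left(-\frac{\epsilon^2\delta^3ba}{64d}\right).
\]
\end{lemma}

\begin{proof}
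Colour $A$ red and $B$ blue. Colour every other vertex red if it has at least as many neighbours in $A$ as in $B$, and blue otherwise. By $\iso(b)$, at least $ba$ edges are bichromatic. Let $D$ consist of $X\cup Z$ and of the at most $3|X|/\epsilon$ vertices with at least $\epsilon d/3$ neighbours in $X$. Then $|D|\le\frac{ba}{2d}$, so the set $F$ of bichromatic edges that avoid $D$ has $|F|\ge ba/2$.

For $v\notin D$, let $\xi_v=1$ if $v\in A\cup B$, or if an edge of $G_q$ joins $v$ to a vertex of $A\cup B$ of its own colour. Otherwise let $\xi_v=0$. These variables depend on pairwise disjoint sets of monochromatic edges, so they are independent of each other and of the edges of $F$. A vertex outside $A\cup B\cup D$ has at least $\epsilon d/3$ neighbours of its own colour in $A\cup B$. Hence $\PP(\xi_v=1)\ge1-e^{-\epsilon\delta/3}\ge\epsilon\delta/4$ for all $v\notin D$.

An edge $uv\in F$ that lies in $G_q$ and has $\xi_u\xi_v=1$ gives a path from $A$ to $B$ in $G_q-X$. So the probability that there is no path is at most $\EX\prod_{uv\in F}e^{-q\xi_u\xi_v}$. The graph $F$ is bipartite with maximum degree at most $d$, so by K\"onig's theorem it splits into $d$ matchings $F_1,\ldots,F_d$. H\"older's inequality and independence within each matching give
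\[
\EX\prod_{uv\in F}e^{-q\xi_u\xi_v}
\le\prod_{i=1}^d\Big(\EX\prod_{uv\in F_i}e^{-\delta\xi_u\xi_v}\Big)^{1/d}
=\prod_{uv\in F}\big(\EX e^{-\delta\xi_u\xi_v}\big)^{1/d}
\le\left(1-\Big(\frac{\epsilon\delta}{4}\Big)^2\frac{\delta}{2}\right)^{|F|/d}.
\]
The lemma follows, since $|F|\ge ba/2$.
\end{proof}

\subsection{The Sprinkling Argument}\label{setup}

Both proofs use the following notation, for a constant $0<\delta\le\epsilon/4$ and a threshold $M\ge\sqrt d$. Let $q=\delta/d$, and define $p_1=\frac{1+\epsilon-\delta+o(1)}{d}$ by $(1-p_1)(1-q)=1-p$. We generate $G_p$ as $G_1\cup G_2$, where $G_1=G_{p_1}$ and $G_2=G_q$ are independent.

A component of $G_1$ is \textit{large} if it has at least $M$ vertices, and $L$ is the set of vertices in large components. Put $\theta=\gamma-3\delta$, and let $Z$ be the set of vertices with fewer than $\theta d$ neighbours in $L$. By \eqref{gam} we have $\epsilon\le\theta<\gamma(\epsilon-\delta)$, so Lemma~\ref{spread} applies to $L$ and $Z$ whenever $G$ satisfies $\EE(2M)$.

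\section{The Giant Component --- Proof of Theorem~\ref{giant}}\label{Pgiant}

Take $\delta$ as in the theorem and $M=Cd/2$. By Lemma~\ref{spread}, \whp{} $|Z|\le n/d^2$ and $|L|\ge(\gamma-4\delta)n$. Fix such a $G_1$.

There are at most $2^{2n/(Cd)}$ partitions $L=A\sqcup B$ into unions of large components. Apply Lemma~\ref{connect}, with $X=\emptyset$ and $a=\delta n$, to each one that has $|A|,|B|\ge\delta n$. Since $\epsilon^2\delta^4b=\epsilon^2/(C\delta)\ge100/C$, the probability that $G_2$ fails to join the two sides of some such partition is at most
\[
2^{2n/(Cd)}\exp\left(-\frac{100n}{64Cd}\right)=o(1).
\]
The components of $G_p$ cut $L$ into parts, and so \whp{} no union of parts has size between $\delta n$ and $|L|-\delta n$. As $|L|\ge3\delta n$, adding the parts one at a time shows that some part has at least $\delta n$ vertices, and hence more than $|L|-\delta n$. Thus $|V(L_1)|\ge(\gamma-5\delta)n$.

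For the upper bounds, let $L^*$ be the set of vertices whose component in $G_p$ has at least $M$ vertices. The order of the component of a vertex is dominated by the total size of a $\mathrm{Bin}(d,p)$ branching process, so $\EX|L^*|\le(\gamma+o(1))n$ by Claim~\ref{branch}. Lemma~\ref{spread}, with $\delta=0$ and $\theta$ arbitrarily close to $\gamma$, shows that \whp{} $|L^*|\ge(\gamma-o(1))n$. By Markov's inequality, these two bounds force $|L^*|=(\gamma+o(1))n$ \whp. This bounds $|V(L_1)|$ from above. Any other component has fewer than $M=o(n)$ vertices, or at most $|L^*|-|V(L_1)|\le6\delta n$ vertices. \qed

\section{Vertex Expansion --- Proof of Theorem~\ref{main}}\label{Pmain}

We may assume that $\eta\le\epsilon$. Set
\[
\delta=\frac{\eta}{5},\qquad c=\frac{\epsilon^2\delta^4b}{64},\qquad\beta=\frac{c}{4(K+4)}.
\]
Choose $C\ge8/c$ so large that Theorem~\ref{giant} gives $|V(L_1)|>(\gamma-\eta)n$ \whp. This is the only use we make of Theorem~\ref{giant}. We use the notation of Section~\ref{setup} with $M=\frac C2d\log\frac{en}{s}$. By Lemma~\ref{spread}, the event $\mathcal G$ that $|Z|\le s/d^2$ holds \whp.

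For an integer $s\le k\le(\gamma-\eta)n$ and a set $X\subseteq V$, call $(k,X)$ \textit{relevant} if
\[
1\le|X|\le x_k:=\frac{\beta k}{d\log d}.
\]
Fix an order on $V$, and call the first vertex of each large component its \textit{root}. Let $\mathcal Y(k,X)$ be the family of \textit{seed sets}: the sets $Y\subseteq V\setminus X$ formed by a subset of $N_{G_p}(X)$ together with at most $k/M$ roots. For a seed set $Y$, put
\[
A=L\cap C_{G_1-X}(Y),\qquad B=L\setminus(A\cup X).
\]
Let $\mathcal E(k,X,Y)$ be the event that $C_{G_p-X}(Y)$ has exactly $k$ vertices and is disjoint from $B$.

We first check that a poorly expanding set produces one of these events.

\begin{claim}\label{encode}
Let $S$ be a proper subset of $V(L_1)$, let $k=|S|$, and let $X=N_{G_p}(S)$. If $s\le k\le(\gamma-\eta)n$ and $|X|\le x_k$, then $(k,X)$ is relevant and $\mathcal E(k,X,Y)$ occurs for some $Y\in\mathcal Y(k,X)$.
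\end{claim}

\begin{proof}
As $L_1$ is connected, $X\ne\emptyset$, so $(k,X)$ is relevant. Let $Y$ consist of $S\cap N_{G_p}(X)$ and of the roots of the at most $k/M$ large components contained in $S$. A path in $G_p$ that starts in $S$ and leaves $S$ does so for the first time along an edge from $Y$ to $X$. Every vertex of $S$ starts such a path, so $C_{G_p-X}(Y)=S$.

Now let $v\in S\cap L$. Either the large component of $v$ lies inside $S$, or $v$ starts a path in $G_1$ that leaves $S$. In both cases $v$ is joined to $Y$ in $G_1[S]$, so $v\in A$. Hence $S\cap B=\emptyset$.
\end{proof}

Next, each of these events is unlikely.

\begin{claim}\label{prob}
Let $(k,X)$ be relevant. Condition on an outcome of $G_1$ that satisfies $\mathcal G$, and on the edges of $G_2$ that meet $X$. Then for each $Y\in\mathcal Y(k,X)$, the event $\mathcal E(k,X,Y)$ has probability at most $e^{-ck/d}$.
\end{claim}

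\begin{proof}
The conditioning determines $\mathcal Y(k,X)$ and the sets $A,B$ of each seed set, and it leaves $G_2-X$ unexposed. Note that $|X|+|Z|=o(k/d)$, and that every vertex outside $Z$ has at least $\epsilon d$ neighbours in $L\subseteq A\cup B\cup X$. Since $A\subseteq C_{G_p-X}(Y)$, we may assume that $|A|\le k$.

\textit{Case 1: $|A|\ge\delta k$.} We have $|B|\ge\theta(n-|Z|)-k-|X|\ge(2\delta-o(1))n\ge\delta k$. If the event occurs, then $G_2-X$ has no path from $A$ to $B$. By Lemma~\ref{connect} with $a=\delta k$, this has probability at most $e^{-ck/d}$.

\textit{Case 2: $|A|<\delta k$.} Expose the edges of $G_2$ that avoid $B$. They determine $S':=C_{G_p-(X\cup B)}(Y)$. If the event occurs, then $S'=C_{G_p-X}(Y)$, so $|S'|=k$ and no edge of $G_2$ joins $S'$ to $B$. But $|S'|=k$ implies that
\[
e_G(S',B)\ge\epsilon d(k-|Z|)-d|A|-d|X|\ge\epsilon dk/2,
\]
and none of these edges has been exposed in $G_2$. They are all absent with probability at most $e^{-\epsilon\delta k/2}\le e^{-ck/d}$.
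\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to count. Fix $k$. Since $k\ge nd^{-K}$, we have $en/x_k\le d^{K+2}$, so the number of relevant pairs $(k,X)$ is at most
\begin{equation}\label{countX}
(en/x_k)^{x_k}\le e^{(K+2)\beta k/d}.
\end{equation}
For each of them, at most $d|X|$ edges of $G$ meet $X$, and $|N_{G_p}(X)|$ is at most the number of these edges that lie in $G_p$. Also, there are at most $n/M$ roots. Therefore
\[
\EX|\mathcal Y(k,X)|\le(1+p)^{d|X|}\left(\frac{en}{k}\right)^{k/M}\le\exp\left(\frac{2\beta k}{d}+\frac{2k}{Cd}\right).
\]
By Claim~\ref{prob}, the probability that $\mathcal G$ holds and $\mathcal E(k,X,Y)$ occurs for some $Y\in\mathcal Y(k,X)$ is at most $e^{-ck/d}\,\EX|\mathcal Y(k,X)|$.

A relevant pair has $x_k\ge1$, that is, $k\ge k_0:=\beta^{-1}d\log d$. Moreover, \whp{} $\mathcal G$ holds and every set $S$ considered in the theorem is a proper subset of $V(L_1)$. By Claim~\ref{encode}, the conclusion of the theorem thus fails with probability at most
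\[
o(1)+\sum_{k\ge k_0}\exp\left(\frac kd\Big((K+4)\beta+\frac2C-c\Big)\right)
\le o(1)+\sum_{k\ge k_0}e^{-ck/(2d)}
=o(1)+O\big(d^{1-2(K+4)}\big)=o(1).\qedhere
\]
\end{proof}

\section{Discussion}\label{disc}

For linear-sized sets, Theorem~\ref{main} asks only for $\iso(b)$ and $\EE(Cd)$ with a large constant $C$. In \cite[Corollary 2]{DKKM}, the expansion of such sets is used to find a cycle of length $\Omega\left(\frac{n}{d\log d}\right)$ and a complete minor of order $\Omega\left(\frac{\sqrt n}{d\log d}\right)$ in $L_1$. Both conclusions therefore hold \whp{} under these weaker assumptions.

Conjecture 10.3 of \cite{DKKM} predicts that the factor $\log d$ in \eqref{goal} can be removed for connected sets of linear size. We do not prove this. In our argument the logarithm is lost only in \eqref{countX}, where we pay for the location of $X$. A similar loss was recently avoided for infinite transitive graphs by thinning \cite{DLRSV}, and it would be interesting to combine that method with Lemma~\ref{connect}.

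\end{document}
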